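# Fonarev's conjecture and derived categories of moduli of parabolic bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a full semiorthogonal decomposition of the derived category of the moduli space of rank two parabolic bundles with fixed determinant and weights $(0,\frac12)$ at an odd number of points, on a curve of any genus. In genus zero this proves Fonarev's conjecture, which is also a case of the conjecture of Belmans et al. on Fano schemes of intersections of two quadrics.

## 1. Introduction

We work over $\mathbb C$ and write $D(X)$ for the bounded derived category of coherent sheaves. Let $C$ be a smooth projective curve of genus $g\ge0$ with distinct points $b_1,\dots,b_n$. Assume that $n$ is odd and that
$$m:=g-1+\tfrac{n-1}2\ \ge 0 .$$
Let $M$ be the moduli space of stable rank two parabolic bundles with fixed determinant and weights $(0,\frac12)$ at each $b_a$. It is a smooth projective variety.

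Put $C_k=\operatorname{Sym}^kC$, and let $H_p=p+C_{k-1}\subset C_k$ for $p\in C$. Let $\mathcal C_k$ be the fibre product of the square root stacks of $C_k$ along $H_{b_1},\dots,H_{b_n}$. By convention $\mathcal C_0$ is a point.

**Theorem 1.** *$D(M)$ has a semiorthogonal decomposition whose components are exactly:*

- *one copy of $D(\mathcal C_k)$ for each $0\le k\le m$;*
- *$2^n$ copies of $D(C_k)$ for each $0\le k\le g-2$;*
- *$2^{n-1}$ copies of $D(C_{g-1})$, if $g\ge1$.*

The components are admissible, so mutations can put them in any order. Taking $g=0$ gives the following statement, conjectured by Fonarev [F].

**Corollary 2.** *For $C=\mathbb P^1$ and $n=2h+1$,*
$$D(M)=\langle D(\mathrm{pt}),\,D(\mathcal C_1),\,\dots,\,D(\mathcal C_{h-1})\rangle .$$

By Casagrande [Ca], this $M$ is the variety of $(h-2)$-planes in a smooth intersection of two quadrics in $\mathbb P^{2h}$. So Corollary 2 also proves Conjecture D of Belmans et al. [B+] for these linear spaces, for every $h$. We make no claim about smaller linear spaces.

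**Previous results.** Corollary 2 was known for $h\le2$, the case $h=2$ being Kuznetsov's theorem [Ku]. For larger $h$ it is listed as open in [B+], with numerical evidence. Bauer's flips [Ba] yield an exceptional collection on $M$, but not the conjectured components. Recently Ji and Suzuki [JS] proved the Grothendieck ring version of the conjectures of [B+] for lines, which covers $h=3$.

Without parabolic points, Tevelev–Torres [TT] and Xu–Yau [XY] constructed the expected components for rank two and odd degree, and Tevelev [Te] proved fullness. Sink–Tevelev [ST] treated even degree. Xu [X] constructed components for other groups, with undetermined complement. To my knowledge, Corollary 2 is new for all $h\ge3$, and Theorem 1 had not been formulated in positive genus.

**Method.** We use the key idea of [TT]: take tensor bundles on symmetric powers as kernels, and compute morphisms by weight estimates on the strata of Thaddeus's wall-crossing for pairs [Th]. Here this gives a single formula, Proposition 6. As in [XY, X], we also use windows for the Harder–Narasimhan stratification. Fullness comes from a separate argument based on the identity $\Lambda^kA\cong\Lambda^{\operatorname{rk}A-k}A^\vee\otimes\det A$. The main theorems of [TT, Te] are not used.

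## 2. Set-up and precise statement

### 2.1. Bundles and weights

Let $\pi:\mathcal C=\mathcal C_1\to C$ be the root stack, with reduced stacky points $\beta_a$ of degree $\frac12$. For $I\subset[n]=\{1,\dots,n\}$ put $\beta_I=\sum_{a\in I}\beta_a$. Every line bundle on $\mathcal C$ is uniquely of the form $\xi=\pi^*\zeta(-\beta_I)$. We call $t(\xi)=I$ its *type*. Riemann–Roch reads
$$\chi(\xi)=\deg\xi-\tfrac12|t(\xi)|+1-g .$$

Fix $\Lambda$ of type $[n]$. Let $\mathfrak B$ be the smooth stack of rank two bundles $\mathcal E$ on $\mathcal C$ with an isomorphism $\det\mathcal E\cong\Lambda$. These are our parabolic bundles [Bo]. For a line bundle $\xi$ put
$$\xi'=\Lambda\xi^{-1},\qquad e(\xi)=\deg\xi-\deg\xi'\in\tfrac12+\mathbb Z .$$
For an integer $T\ge0$, let $\mathfrak B_T\subset\mathfrak B$ be the finite type open substack where every line subsheaf has $e\le T$. The stable locus $\mathfrak M=\mathfrak B_0$ is a $\mu_2$-gerbe over $M$.

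Let $\mathbb G_m$ act on $\xi\oplus\xi'$ with weights $(1,-1)$. For a perfect complex $X$ on $\mathfrak B$, let $X|_\xi^w$ be the weight $w$ part of its derived fibre at $\xi\oplus\xi'$. Let $\operatorname{wt}_\xi X$ be the largest weight that occurs. Note that $\operatorname{wt}_\xi X^\vee=\operatorname{wt}_{\xi'}X$.

We also write $\mathcal E$ for the universal bundle. Cohomology along a curve or its symmetric power is taken relative to $\mathfrak B$. Put
$$E_I=\pi_*(\mathcal E(\beta_I)),\qquad \xi_I=\pi_*(\xi(\beta_I)),\qquad L_I=\det R\Gamma(C,E_I)^{-1}.$$
Since $\det E_I$ is pulled back from $C$, we have $\det R\Gamma(\mathcal E\xi^{-1})^{-1}\cong L_{t(\xi)}$ for every $\xi$.

Let $\ell_a$ be the line bundle on $\mathfrak B$ given by the invariant part of $\mathcal E|_{\beta_a}$. The anti-invariant part is isomorphic to $\ell_a^{-1}$, and $L_I\cong L_\emptyset\otimes\bigotimes_{a\in I}\ell_a$. Define
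$$N_I=L_{[n]\setminus I},\qquad \Theta=L_I\otimes N_I=L_\emptyset^2\otimes\ell_1\otimes\dots\otimes\ell_n .$$
Riemann–Roch gives
$$\operatorname{wt}_\xi N_I=-e(\xi)+\tfrac n2-|I\triangle t(\xi)|,\qquad \operatorname{wt}_\xi\Theta=-2e(\xi).\tag{1}$$

The bundle $\Theta$ is the parabolic theta bundle for our weights, and $\Theta^2$ descends to an ample line bundle on $M$ [NR]. The centre $\mu_2$ acts nontrivially on $\Theta$ and on each $\ell_a$. Hence
$$D(\mathfrak M)=D(M)\oplus\bigl(\Theta\otimes D(M)\bigr).$$
Throughout, "generate" means generate as a thick subcategory. Powers of an ample line bundle generate $D(M)$, so the $\Theta^j$, $j\in\mathbb Z$, generate $D(\mathfrak M)$.

### 2.2. Tensor bundles

The divisors $\sum_i\mathrm{pr}_i^*\beta_a$ define a morphism $\tau:[\mathcal C^k/\mathfrak S_k]\to\mathcal C_k$. Near $kb_a$ it is the map
$$[\mathbb A^k/(\mu_2^k\rtimes\mathfrak S_k)]\to[(\mathbb A^k/W)/\mu_2],$$
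where $W$ is the reflection group of type $D_k$. Near any other point it is a product of such maps and of ordinary symmetrization maps. So $\tau$ is flat, $\tau_*\mathcal O=\mathcal O$, and $\tau_*$ is exact and preserves vector bundles.

Following [TT], put $V^{\boxtimes k}=\tau_*(V\boxtimes\dots\boxtimes V)$ for a family of bundles $V$ on $\mathcal C$. We use the same notation for the ordinary construction on $C$ and $C_k$. For a line bundle $\xi$, the external power is the pullback of a line bundle $\xi^{(k)}$, and $\mathcal O(p)^{(k)}=\mathcal O(H_p)$. The construction commutes with base change, and
$$(V\xi)^{\boxtimes k}=V^{\boxtimes k}\otimes\xi^{(k)},\qquad R\Gamma(V^{\boxtimes k})=\operatorname{Sym}^kR\Gamma(V).$$

Define functors to $\operatorname{Perf}(\mathfrak B)$ by
$$\Phi_k(F)=R\Gamma(\mathcal C_k,F\otimes\mathcal E^{\boxtimes k}),\qquad \Phi_{I,k}(F)=R\Gamma(C_k,F\otimes E_I^{\boxtimes k}),\qquad \Psi_{I,k}=N_I\otimes\Phi_{I,k}.$$
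We use the same symbols for their restrictions to $\mathfrak B_T$ and for their images. Put
$$S_k(\xi)=\operatorname{Sym}^kR\Gamma(\mathcal E\xi^{-1}),\qquad Q_k(\xi)=S_k(\xi)^\vee .$$

All weights of $\Phi_k(F)$ and $\Phi_{I,k}(F)$ lie in $[-k,k]$. With $G_\xi=(\xi^{-1})^{(k)}$, we have
$$\Phi_k(G_\xi)=S_k(\xi),\qquad \Phi_k(F)|_\xi^k=R\!\operatorname{Hom}(G_\xi,F).\tag{2}$$
The same formulas hold for $\Phi_{I,k}$ when $\xi$ has type $I$. In that setting $G_\xi$ denotes $(\xi_I^{-1})^{(k)}$ on $C_k$.

In both settings, the $G_\xi$ with $e(\xi)$ below any given bound generate the source category. Indeed, $H_p$ is ample, and the bundles $\mathcal O(\beta_I)^{(k)}$ realize every character of every stabilizer of $\mathcal C_k$.

### 2.3. The middle components

Put $x=k-g+1$ and define
$$\mathcal K_{I,k}=\{F\in D(C_k):\ R\!\operatorname{Hom}(G_\xi,F)=0\text{ for all }\xi\text{ of type }I\text{ with }|e(\xi)|<x\}.$$
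For $k\le g-1$ this is all of $D(C_k)$.

For $k\ge g$, let $\mathcal J_d=\mathrm{AJ}^*D(\operatorname{Pic}^kC)\otimes\mathcal O(dH_p)$, where AJ is the Abel–Jacobi map. We use the following theorem of Toda [To], in the form proved by Jiang–Leung [JL]. The functor $\mathrm{AJ}^*$ is fully faithful, and for every $d$,
$$D(C_k)=\langle D(C_{2g-2-k}),\mathcal J_{d+1},\dots,\mathcal J_{d+x}\rangle .$$
The first term is absent if $k>2g-2$. For $g=0$ this is Beilinson's theorem.

By Mukai's Fourier equivalence, the $\zeta^{(k)}$ with $\deg\zeta=d$ form a spanning class of $\mathcal J_d$. The condition $|e(\xi)|<x$ selects $x$ consecutive values of $d=-\deg\xi_I$, and $d$ increases as $e(\xi)$ decreases. Therefore $\mathcal K_{I,k}\simeq D(C_{2g-2-k})$, and
$$D(C_k)=\langle\mathcal K_{I,k},\mathcal J^+,\mathcal J^-\rangle=\langle\mathbb S\mathcal J^-,\mathcal K_{I,k},\mathcal J^+\rangle .\tag{3}$$
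Here $\mathbb S$ is the Serre functor, and $\mathcal J^\pm$ has as spanning class the $G_\xi$ with $t(\xi)=I$ and $0<\pm e(\xi)<x$. For $k\le g-1$, (3) holds with $\mathcal J^\pm=0$.

**Theorem 3.** *On $\mathfrak M$, the functors $\Phi_k$ for $k\le m$ and the restrictions $\Psi_{I,k}|_{\mathcal K_{I,k}}$ are fully faithful, and*
$$D(\mathfrak M)=\Bigl\langle\Phi_0,\dots,\Phi_m,\ \ \bigl(\Psi_{I,k}\mathcal K_{I,k}\bigr)_{0\le k\le 2g-2,\ I\subset[n]},\ \ \Theta\otimes\Phi_0,\dots,\Theta\otimes\Phi_m\Bigr\rangle .$$
*The middle components are ordered by increasing $k$. Those with the same $k$ are mutually orthogonal.*

Theorem 1 follows by keeping the components on which $\mu_2$ acts trivially. For each $k$, this keeps one of $\Phi_k$ and $\Theta\otimes\Phi_k$, and it keeps $2^{n-1}$ of the subsets $I$.

## 3. Wall-crossing

Call $Z$ *attracting* if it is a vector bundle stack of weight $2$ over $S\times B\mathbb G_m$, with $S$ a smooth variety. Thus, locally on $S$, we have $Z=[V^0/(V^{-1}\rtimes\mathbb G_m)]$ for vector bundles $V^{-1}\to V^0$ of weight $2$. Weights on $Z$ are measured along the zero section $\sigma$.

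The next lemma is the mechanism behind the quantization theorem of Teleman and Halpern-Leistner [Tel, HL].

**Lemma 4.** *Let $Z$ be attracting.*

1. *If $Y\in\operatorname{Perf}(Z)$ has weights $\le0$, then $R\Gamma(Z,Y)=R\Gamma(S,(\sigma^*Y)^0)$.*
2. *Let $Z$ be closed in a smooth finite type stack $\mathfrak X$, with normal bundle $\mathcal N$ of rank $c$ and weight $-2$. If $Y\in\operatorname{Perf}(\mathfrak X)$ has weights $<2c$ on $Z$, then $R\Gamma(\mathfrak X,Y)=R\Gamma(\mathfrak X\setminus Z,Y)$.*

*Proof.* (1) Work locally on $S$. By graded Nakayama, the pullback of $Y$ to $V^0$ is a complex of free $\operatorname{Sym}(V^0)^\vee$-modules generated in weights $\le0$. Its $V^{-1}$-cohomology is computed by the Chevalley–Eilenberg complex, obtained by tensoring with $\Lambda^\bullet(V^{-1})^\vee$. Both $(V^0)^\vee$ and $(V^{-1})^\vee$ have negative weight, so the weight zero part is $(\sigma^*Y)^0$.

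(2) The local cohomology $R\Gamma_Z(\mathfrak X,Y)$ has an exhaustive increasing filtration with pieces $R\Gamma(Z,Y\otimes\det\mathcal N\otimes\operatorname{Sym}^j\mathcal N)[-c]$, $j\ge0$. These vanish by (1). ∎

A Harder–Narasimhan stratum of $\mathfrak B$ parametrizes extensions $0\to\xi\to\mathcal E\to\xi'\to0$ with fixed type and fixed $e=e(\xi)>0$. It is attracting over a Picard variety. Its normal bundle is $H^1(\xi^{-1}\xi')$, which has weight $-2$ and rank $m+\frac12+e$.

Define the *window*
$$\mathcal W=\{X\in\operatorname{Perf}(\mathfrak B):\ \operatorname{wt}_\xi X\le\max(m,\ m-2e(\xi))\text{ for all }\xi\}.$$

**Lemma 5.** *For $X,Y\in\mathcal W$ and all $T$, restriction gives $R\!\operatorname{Hom}_{\mathfrak B_T}(X,Y)\cong R\!\operatorname{Hom}_{\mathfrak M}(X,Y)$.*

*Proof.* If $e=e(\xi)>0$, then $\operatorname{wt}_\xi(X^\vee\otimes Y)\le2m+2e<2m+1+2e$. Remove the strata one at a time using Lemma 4(2). ∎

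We call $\xi_0$ *sufficiently negative* for $T$ if $e(\xi_0)<0$ and $H^1(\mathcal E\xi_0^{-1}\otimes\pi^*\mathcal O(-p))=0$ for all $\mathcal E\in\mathfrak B_T$ and $p\in C$. This holds whenever $e(\xi_0)\ll0$.

An effective divisor on $\mathcal C$ is uniquely $D=\pi^*\bar D+\beta_J$ with $\bar D$ effective. Put $c(D)=\deg\bar D+|J|$. For $\xi=\xi_0(D)$ we have
$$t(\xi)=t(\xi_0)\triangle J,\qquad 2c(D)=e(\xi)-e(\xi_0)+|J|.\tag{4}$$

**Proposition 6.** *Let $\xi_0$ be sufficiently negative for $T$, let $k\ge0$, and let $Y\in\operatorname{Perf}(\mathfrak B)$. Assume:*

- **(A)** *$\operatorname{wt}_{\xi_0}Y\le k$, and $\operatorname{wt}_\xi Y<k+2c(D)$ whenever $\xi=\xi_0(D)$ with $D>0$ and $e(\xi)\le T$;*
- **(B)** *$\operatorname{wt}_\xi Y+k<2m+1+2e(\xi)$ whenever $e(\xi)>T$.*

*Then, naturally in $Y$,*
$$R\!\operatorname{Hom}_{\mathfrak B_T}(S_k(\xi_0),Y)\cong Y|_{\xi_0}^k .$$

*Proof.* Let $\mathfrak P$ be the stack of pairs. Its points are a bundle $\mathcal E\in\mathfrak B$, a line $z$, and a nonzero map $s:\xi_0\otimes z\to\mathcal E$. Over $\mathfrak B_T$ it is the projective bundle $\mathfrak P_T$ of lines in $H^0(\mathcal E\xi_0^{-1})$. So the left side equals $R\Gamma(\mathfrak P_T,Y\otimes z^{-k})$.

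Apart from the scaling of $s$, which is common to all the stacks below, the tangent complex of $\mathfrak P$ is
$$R\Gamma\bigl[\operatorname{ad}\mathcal E\xrightarrow{\ s\ }\mathcal E\xi_0^{-1}\bigr],$$
with the sheaves in degrees $-1$ and $0$. The cokernel of this map is torsion, so $\mathfrak P$ is smooth. For a line subbundle $\xi\subset\mathcal E$, write $\mathfrak b\subset\operatorname{ad}\mathcal E$ for the endomorphisms preserving it.

Let $\mathfrak U\supset\mathfrak P_T$ be the open substack where the saturation of the image of $s$ has $e\le T$. We stratify it in two ways, which are the two sides of Thaddeus's flips.

*By the zero divisor of $s$.* Fix $J$ and $d=\deg\bar D$. The stratum parametrizes $\bar D\in C_d$, a line $z$, and an extension
$$0\to\xi\otimes z\to\mathcal E\to\xi'\otimes z^{-1}\to0,\qquad \xi=\xi_0(D).$$
It is attracting over $C_d$, and $z$ has weight $1$. Its tangent complex is $R\Gamma[\mathfrak b\to\xi\xi_0^{-1}]$. Its normal complex is therefore the vector bundle $H^0(\xi'\xi_0^{-1}|_D)$, of weight $-2$ and rank
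$$\chi(\xi'\xi_0^{-1})-\chi(\xi'\xi^{-1})=c(D).$$
Over the open substack where the zero divisor has degree at most $\deg D$, the stratum is proper, injective and unramified, hence closed.

There are finitely many such strata in $\mathfrak U$. By (A) and Lemma 4(2), we may remove all those with $D>0$. Lemma 4(1), applied to the stratum $D=0$, gives
$$R\Gamma(\mathfrak U,Y\otimes z^{-k})=Y|^k_{\xi_0}.$$

*By the instability of $\mathcal E$.* A point of $\mathfrak U\setminus\mathfrak P_T$ has a destabilizing subbundle $\xi$ with $e(\xi)>T$, and $s$ induces a nonzero map to $\xi'$. Fix the degree and type of $\xi$. The pairs consisting of $\xi'$ and this map form some $C_d\times B\mathbb G_m$.

The stratum is the vector bundle over this base with fibre $\operatorname{Ext}^1(\xi'/\xi_0,\xi)$. So it is attracting, and now $z$ has weight $-1$. Its tangent complex is $R\Gamma[\mathfrak b\to\mathcal E\xi_0^{-1}]$, so its normal bundle is $H^1(\xi^{-1}\xi')$. By (B) and Lemma 4(2), we may remove these strata, and
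$$R\Gamma(\mathfrak U,Y\otimes z^{-k})=R\Gamma(\mathfrak P_T,Y\otimes z^{-k}).$$
All the isomorphisms used are restriction maps or the projection formula, so they are natural in $Y$. ∎

**Corollary 7.** *Suppose (B) holds and $\operatorname{wt}_\xi Y-e(\xi)$ is bounded above on $\{e(\xi)\le T\}$. Then $R\!\operatorname{Hom}_{\mathfrak B_T}(S_k(\xi_0),Y)=0$ for $e(\xi_0)\ll0$.*

*Proof.* By (4), condition (A) holds for $e(\xi_0)\ll0$, and moreover $\operatorname{wt}_{\xi_0}Y<k$. ∎

## 4. Full faithfulness and semiorthogonality

**Lemma 8.** *All objects listed in Theorem 3 lie in $\mathcal W$.*

*Proof.* For $\Phi_k$ and $\Theta\otimes\Phi_k$ with $k\le m$, this follows from (1).

Let $F\in\mathcal K_{I,k}$ and let $\xi$ be arbitrary. Put $e=e(\xi)$, $J=I\triangle t(\xi)$ and $u=e-|J|$. The bundle $\xi^\circ=\xi(-\beta_J)$ has type $I$, with $\xi^\circ_I=\xi_I$ and $e(\xi^\circ)=u$.

Let $\alpha:C_{k-j}\times C_j\to C_k$ be addition. Then
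$$\Phi_{I,k}(F)|_\xi^{k-2j}=R\Gamma\bigl(C_{k-j}\times C_j,\ \alpha^*F\otimes(\xi_I^{(k-j)}\boxtimes(\xi'_I)^{(j)})\bigr).\tag{5}$$
We claim that (5) vanishes if $u<x$ and $2j<u+x$.

Push forward to $C_j$. The derived fibre at $B\in C_j$ is $R\Gamma(B+C_{k-j},F\otimes\xi_I^{(k)})$. The subvariety $B+C_{k-j}\subset C_k$ is cut out by a regular section of a rank $j$ bundle, which is filtered by the $\mathcal O(H_p)$ for $p\in B$. By the Koszul resolution, the fibre is built from the complexes
$$R\Gamma\bigl(C_k,F\otimes\xi_I(-B')^{(k)}\bigr)=R\!\operatorname{Hom}(G_{\xi^\circ(-\pi^*B')},F),\qquad 0\le B'\le B.$$
These vanish because $-x<u-2\deg B'<x$. This proves the claim.

By (1), the piece (5) contributes to $\Psi_{I,k}(F)$ in weight
$$w=k-2j+u-2e+\tfrac n2 .$$
Note that $u\in\frac12+\mathbb Z$ and $k-x+\frac{n-1}2=m$.

If $u>x$, then $e\ge u\ge x+\frac12$, so $w\le k-u+\frac n2\le m$. If $u<x$ and (5) is nonzero, then $2j\ge u+x+\frac12$, so $w\le m-2e$. ∎

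**Proposition 9.**

- **(a)** *On $\mathfrak M$, $\Phi_k$ is fully faithful for $k\le m$, and $R\!\operatorname{Hom}(\Phi_k,\Phi_j)=0$ for $j<k\le m$.*
- **(b)** *On $\mathfrak B_T$ with $T\ge k+n$, $\Psi_{I,k}$ is fully faithful on all of $D(C_k)$. Moreover $R\!\operatorname{Hom}(\Psi_{I,k},\Psi_{I',j})=0$ if $j\le k$ and $(I',j)\ne(I,k)$.*
- **(c)** *On $\mathfrak B_T$ with $T\ge k+n$, $R\!\operatorname{Hom}(\Psi_{I,k},\Phi_j)=0$ for $j\le m$.*
- **(d)** *On $\mathfrak M$, $R\!\operatorname{Hom}(\Theta\otimes\Phi_k,X)=0$ if $k\le m$ and $X$ lies in some $\Phi_j$ with $j\le m$ or in some $\Psi_{I,j}\mathcal K_{I,j}$.*

*Proof.* In the first argument of $R\!\operatorname{Hom}$, it suffices to take images of the generators $G=G_{\xi_0}$ with $e(\xi_0)\ll0$. In (b) and (c), $\xi_0$ has type $I$.

(a) Take $T=0$ and $Y=\Phi_j(F)$ with $j\le k$. Its weights are at most $j$, so (A) and (B) hold. For $j<k$, Proposition 6 gives the vanishing.

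For $j=k$, Proposition 6 and (2) give an isomorphism $R\!\operatorname{Hom}(\Phi_kG,\Phi_kF)\cong R\!\operatorname{Hom}(G,F)$, natural in $F$. In particular $\Phi_kG\ne0$. By Yoneda, the composite
$$\operatorname{Hom}(G,F)\xrightarrow{\Phi_k}\operatorname{Hom}(\Phi_kG,\Phi_kF)\cong\operatorname{Hom}(G,F)$$
is multiplication by an element of $\operatorname{End}G=\mathbb C$. This element is nonzero because $\mathrm{id}_{\Phi_kG}\ne0$. Hence $\Phi_k$ is fully faithful.

(b) Take $Y=N_I^{-1}\otimes\Psi_{I',j}(F)$. By (1),
$$\operatorname{wt}_\xi Y\le j+|I\triangle t(\xi)|-|I'\triangle t(\xi)|.$$
This is at most $k+n$, which gives (B). At $\xi=\xi_0(D)$ with $D>0$, it is at most $k+|J|<k+2c(D)$. At $\xi_0$ it equals $j-|I\triangle I'|$, which is less than $k$ unless $(I',j)=(I,k)$. So (A) holds, and we conclude as in (a).

(c) For $Y=N_I^{-1}\otimes\Phi_j(F)$, we have $\operatorname{wt}_\xi Y\le m+e(\xi)+\frac n2$. So (B) holds and Corollary 7 applies.

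(d) Take $T=0$ and $Y=\Theta^{-1}\otimes X$. For $e(\xi)>0$, Lemma 8 gives $\operatorname{wt}_\xi Y\le m+2e(\xi)$, so (B) holds. For $e(\xi)<0$, (1) gives $\operatorname{wt}_\xi Y\le j+e(\xi)+\frac n2$. Corollary 7 applies. ∎

Lemmas 5 and 8 transfer (b) and (c), restricted to the categories $\mathcal K_{I,k}$, to $\mathfrak M$. So the sequence in Theorem 3 is semiorthogonal. Each member is the fully faithful Fourier–Mukai image of the derived category of a smooth proper Deligne–Mumford stack, and is therefore admissible.

Let $\mathcal D\subset D(\mathfrak M)$ be the admissible subcategory generated by the sequence. It remains to show that $\mathcal D^\perp=0$.

## 5. Relations among symmetric powers

On any $\mathfrak B_T$, let $\mathcal A_{I,k}$ be the thick subcategory generated by $\Phi_{I,0},\dots,\Phi_{I,k}$. Equivalently, it is generated by the $S_j(\xi)$ with $j\le k$ and $t(\xi)=I$. Define
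$$\mathcal A_k=\text{thick hull of }\bigcup_I\mathcal A_{I,k},\qquad \mathcal B_k=\text{thick hull of }\bigcup_IN_I\otimes\mathcal A_{I,k}.$$
All of these are zero for $k<0$. By (2), $\mathcal A_k$ is also generated by $\Phi_0,\dots,\Phi_k$. In particular, on $\mathfrak M$ both $\mathcal A_m$ and $\Theta\otimes\mathcal A_m$ lie in $\mathcal D$.

**Lemma 10.** *$\mathcal A_{I,k}$ is generated by the tensor products of at most $k$ objects $R\Gamma(C,E_I\otimes P)$ with $P\in D(C)$. Consequently $\mathcal A_{I,k}$ and $\mathcal A_k$ are closed under duals.*

*Proof.* A symmetric power is a summand of a tensor power, which gives one inclusion.

For the other, we use a family version of the Koszul sequences of [TT]. Let $\xi$ be sufficiently negative of type $I$. Put $V=E_I\xi_I^{-1}$ and $H=H^0(C,V)$. On $C\times\mathfrak B_T$, evaluation gives $0\to K\to H\to V\to0$, and hence an exact sequence
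$$0\to\operatorname{Sym}^{j+1}K\to\operatorname{Sym}^{j+1}H\to\operatorname{Sym}^jH\otimes V\to\operatorname{Sym}^{j-1}H\otimes\det V\to0 .$$
The bundle $\operatorname{Sym}^{j+1}K$ is the pushforward along $C_{j+1}$ of $V^{\boxtimes(j+1)}(-\Delta)$, where $\Delta\subset C\times C_{j+1}$ is the universal divisor.

Apply $R\Gamma(C,P\xi_I\otimes-)$. The first two terms then lie in $\Phi_{I,j+1}$. The last lies in $\Phi_{I,j-1}$, since $\det V$ comes from $C$. Thus
$$S_j(\xi)\otimes R\Gamma(C,E_I\otimes P)\in\mathcal A_{I,j+1},$$
and the other inclusion follows by induction.

The statement about duals follows from Serre duality on $C$ and $E_I^\vee\cong E_I\otimes\det E_I^{-1}$. ∎

From now on these categories are taken on $\mathfrak M$, unless stated otherwise. We write $X\equiv Y \bmod\mathcal T$ if $X$ and $Y$ become isomorphic in the Verdier quotient by $\mathcal T$.

**Lemma 11.** *If $\xi$ has type $I$, then $\Phi_{I,k}(\mathbb SG_\xi)\equiv Q_k(\xi'(-\beta_{[n]}))\bmod\mathcal A_{I,k-1}$.*

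*Proof.* Pairing invariant sections gives a map $E_I^{\boxtimes k}\to((E_I^\vee)^{\boxtimes k})^\vee$. At every split bundle it is an isomorphism in weight $k$.

Tensor this map with $\mathbb SG_\xi$ and apply $R\Gamma(C_k,-)$. By Serre duality we obtain a morphism on $\mathfrak B$,
$$\Phi_{I,k}(\mathbb SG_\xi)\to\bigl(\operatorname{Sym}^kR\Gamma(E_I^\vee\xi_I)\bigr)^\vee=Q_k(\xi'(-\beta_{[n]})).$$
The equality uses $E_I^\vee\xi_I=E_I(\xi'_I)^{-1}$ and $\pi^*\xi'_I(-\beta_I)=\xi'(-\beta_{[n]})$. The cone $X$ of this morphism has all weights less than $k$.

Work on $\mathfrak B_T$ with $T\ge k+n$. Proposition 6 gives $R\!\operatorname{Hom}(\Phi_{I,k},X)=0$, and Lemma 10 gives $X\in\mathcal A_{I,k}$. By Proposition 9(b), $X$ is therefore a summand of an object $\tilde X$ that fits in a triangle
$$X_k\to\tilde X\to X_{<k},\qquad X_k\in\Phi_{I,k},\quad X_{<k}\in\mathcal A_{I,k-1}.$$
The projection $\tilde X\to X$ vanishes on $X_k$, so it factors through $X_{<k}$. Hence $X$ is a summand of $X_{<k}$. Now restrict to $\mathfrak M$. ∎

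For any $\xi$ and $a$, put $\ell=\ell_a$ if $a\notin t(\xi)$ and $\ell=\ell_a^{-1}$ otherwise. Restriction to $\beta_a$ gives a triangle $S_1(\xi(\beta_a))\to S_1(\xi)\to\ell$. Since $\ell$ is a line bundle, taking symmetric powers gives a triangle
$$S_k(\xi(\beta_a))\to S_k(\xi)\to S_{k-1}(\xi)\otimes\ell .\tag{6}$$

**Lemma 12.** *If $\xi$ has type $I$ and $J\subset[n]$, then*
$$N_I\otimes Q_k(\xi)\equiv N_I\otimes Q_k(\xi(\beta_J))\bmod\mathcal B_{k-1}.$$
*Consequently $N_I\otimes\mathcal A_k\subset\mathcal B_k$ for every $I$.*

*Proof.* We use induction on $k$. The case $k=0$ is trivial.

Add the points $\beta_a$, $a\in J$, one at a time. Just before $\beta_a$ is added, the current type agrees with $I$ at $a$. So the line bundle $\ell$ in (6) satisfies $N_I\otimes\ell^{-1}=N_{I\triangle\{a\}}$. By the dual of (6), each step changes the object by a cone in $N_{I\triangle\{a\}}\otimes\mathcal A_{k-1}$. This lies in $\mathcal B_{k-1}$ by induction, which proves the congruence.

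By Lemma 10, $N_I\otimes Q_k(\xi)\in\mathcal B_k$, and $\mathcal A_k$ is generated by the objects $Q_j(\cdot)$ with $j\le k$. Every line bundle has the form $\xi(\beta_J)$ with $t(\xi)=I$. The inclusion follows. ∎

**Lemma 13.** *$\bigcup_k\mathcal B_k=D(\mathfrak M)$.*

*Proof.* By Lemma 12, it suffices to show that $\mathcal A=\bigcup_k\mathcal A_k$ is all of $D(\mathfrak M)$.

Let $\xi$ have type $I$. By (6), $S_k(\xi)\otimes\ell\in\mathcal A$. By Lemma 10, $S_k(\xi)\otimes E_I|_{b_a}\in\mathcal A$. Since $E_I|_{b_a}$ is an extension of $\ell$ by $\ell^{-1}$, the category $\mathcal A$ is stable under tensoring with $\ell_a^{\pm1}$.

For $\zeta$ of large degree, $L_\emptyset^{-1}=\det H^0(C,E_\emptyset\otimes\zeta)$. So Lemma 10 shows that $\mathcal A$ contains all powers of $L_\emptyset$. It therefore contains all powers of $\Theta$, and these generate $D(\mathfrak M)$. ∎

The last relation uses stability.

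**Lemma 14.** *Let $\xi$ have type $I$, with $0<e(\xi)<x=k-g+1$. Then*
$$L_I\otimes Q_k(\xi)\in\mathcal A_m,\qquad N_I\otimes S_k(\xi)\in\Theta\otimes\mathcal A_m .$$

*Proof.* By stability, $H^0(\mathcal E\xi^{-1})=0$ on $\mathfrak M$. So $A=H^1(\mathcal E\xi^{-1})$ is a vector bundle with determinant $L_I$ and rank
$$r=e(\xi)+\tfrac n2+2g-2 .$$
We have $S_j(\xi)=\Lambda^jA[-j]$ for all $j$. The inequality $e(\xi)\le x-\frac12$ says exactly that $r-k\le m$. Hence $\Lambda^{r-k}A$ and its dual lie in $\mathcal A_m$; they are zero if $k>r$. Finally,
$$L_I\otimes\Lambda^kA^\vee\cong\Lambda^{r-k}A,\qquad N_I\otimes\Lambda^kA\cong\Theta\otimes\Lambda^{r-k}A^\vee .\qquad∎$$

## 6. Fullness

Let $Z\in\mathcal D^\perp$. We prove by induction on $k$ that $R\!\operatorname{Hom}(\mathcal B_k,Z)=0$, starting from $\mathcal B_{-1}=0$.

Assume this for $k-1$ and fix $I$. Let $Z'\in D(C_k)$ be the image of $Z$ under the right adjoint of $\Psi_{I,k}$, so that
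$$R\!\operatorname{Hom}(\Psi_{I,k}F,Z)=R\!\operatorname{Hom}(F,Z').$$
We show that $Z'$ is right orthogonal to each component of the second decomposition in (3).

*The component $\mathcal K_{I,k}$.* Its image lies in $\mathcal D$ by definition. It is zero for $k>2g-2$.

*The component $\mathcal J^+$.* Let $t(\xi)=I$ and $0<e(\xi)<x$. Then $\Psi_{I,k}G_\xi=N_I\otimes S_k(\xi)$, which lies in $\mathcal D$ by Lemma 14. So $R\!\operatorname{Hom}(G_\xi,Z')=0$. These objects form a spanning class of the admissible subcategory $\mathcal J^+$, so $Z'\in(\mathcal J^+)^\perp$.

*The component $\mathbb S\mathcal J^-$.* Let $t(\xi)=I$ and $-x<e(\xi)<0$. The bundle $\xi'(-\beta_{[n]})$ has type $I$, so Lemmas 11 and 12 give
$$\Psi_{I,k}(\mathbb SG_\xi)\equiv N_I\otimes Q_k(\xi'(-\beta_{[n]}))\equiv N_I\otimes Q_k(\xi')\pmod{\mathcal B_{k-1}}.$$
Here $N_I=L_{t(\xi')}$ and $0<e(\xi')<x$, so the last object lies in $\mathcal D$ by Lemma 14. The induction hypothesis now gives $R\!\operatorname{Hom}(\mathbb SG_\xi,Z')=0$. As before, $Z'\in(\mathbb S\mathcal J^-)^\perp$.

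Thus $Z'=0$ for every $I$, which completes the induction. By Lemma 13, $Z=0$. This proves Theorem 3, and with it Theorem 1 and Corollary 2. ∎

**A numerical check.** For $g=0$ and $n=7$, the three components have Grothendieck groups of ranks $1$, $9$ and $38$. Their sum, $48$, is the Euler characteristic of the fourfold of lines on an intersection of two quadrics in $\mathbb P^6$, as given by [JS, Theorem 1.2].
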